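\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, xcolor, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\wo}{w_\circ}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\Inc}[1]{#1^{\mathsf{Inc}}}
\newcommand{\Dec}[1]{#1^{\mathsf{Dec}}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\Conv}{Conv}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue} #1}}

\title{The Sidorenko inequality on Coxeter groups}
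\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for any lower interval~$U$ of the weak order of any Coxeter group~$W$, every element of~$W$ is a length-additive product of an element of the generalized quotient~$W/U$ by an element of~$U$. For finite Weyl groups, this was conjectured by C.~Gaetz and Y.~Gao. The proof splits a total order on the roots into its increasing and decreasing parts. We then derive Sidorenko's inequality and its equality case for all finite Coxeter groups, and classify the splittings of the groups of type~$D$. We finally observe that the more general hull inequality fails in affine type.
\end{abstract}

\maketitle

The \defn{weak order} on a Coxeter group~$W$ is the prefix order on its reduced words. When~$W$ is the symmetric group~$\fS_n$, with minimum~$e$ and maximum~$\wo$, the intervals~$[e,\sigma]$ and~$[\sigma,\wo]$ consist of the linear extensions of two posets, formed respectively by the increasing and by the decreasing relations of the permutation~$\sigma$. A.~Sidorenko~\cite{Sid} proved that
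\[
|[e,\sigma]| \cdot |[\sigma,\wo]| \ge n!,
\]
with equality exactly when~$\sigma$ is a separable permutation.

This paper extends this inequality, together with a surjection that explains it, beyond the symmetric group. Following A.~Bj\"orner and M.~Wachs~\cite{BW}, the \defn{generalized quotient} of~$W$ by a subset~$U$ is
\[
W/U := \set{x \in W}{\ell(xy) = \ell(x) + \ell(y) \text{ for all } y \in U}.
\]
If~$W$ is finite and~$U = [e,\sigma]$, then~$|W/U| = |[\sigma,\wo]|$. C.~Gaetz and Y.~Gao~\cite{GG2} proved that for such~$U$ the multiplication~$W/U \times U \to W$ is surjective when~$W = \fS_n$, and conjectured that the same holds in every finite Weyl group. Our main result settles this conjecture, and needs neither finiteness nor the crystallographic condition.

\begin{theorem}
\label{thm:main}
For any Coxeter group~$W$, any~$\sigma \in W$ and~$U = [e,\sigma]$, the multiplication map~$W/U \times U \to W$ is surjective.
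\end{theorem}

For finite groups, we also determine when this map is bijective. Separable elements are defined in Section~\ref{subsec:separable}.

\begin{theorem}
\label{thm:finite}
Any element~$\sigma$ of a finite Coxeter group~$W$ satisfies~$|[e,\sigma]| \cdot |[\sigma,\wo]| \ge |W|$, with equality if and only if~$\sigma$ is separable.
\end{theorem}

In type~$A$, other proofs of the inequality were given by B.~Bollob\'as, G.~Brightwell and A.~Sidorenko~\cite{BBS} and by S.~H.~Chan, I.~Pak and G.~Panova~\cite{ChanPakPanova}. In type~$B$, it follows from the hull inequality of~\cite{GG3}. Equality for separable elements is due to F.~Wei~\cite{Wei} for permutations and to~\cite{GG1,GG2} for Weyl groups, and the converse was established in type~$B$ by M.~Liu and H.~Yu~\cite{LY}. To our knowledge, neither the inequality nor its equality case was known in type~$D_n$, and no uniform proof was available.

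Our method has a parallel in the work of G.~Chatel, V.~Pilaud and V.~Pons on the weak order on integer posets~\cite{CPP}, carried to root systems by J.~Gay and V.~Pilaud~\cite{GP}. To construct a meet, they treat the increasing and decreasing parts of a relation separately, which gives an approximate answer. They then correct it by a deletion, and use transitivity to show that the deletion spoils nothing. We work with a total order on the roots. One factor of~$w$ has to extend its increasing part, while the other factor is constrained by its decreasing part. We start from a factorization that satisfies the second condition only, and delete letters until the first holds too. The idea of aiming at a maximal overlap between~$w$ and~$\sigma$ is taken from the type~$A$ proof of~\cite{GG2}.

The conjecture of~\cite{GG2} has a second half, on arbitrary length-additive factorizations of~$W$, known in types~$A$ and~$B$~\cite{GG2,LY}. We prove it in type~$D$ (Theorem~\ref{thm:typeD}), but we do not treat the exceptional types. We conclude with a counterexample to the hull conjecture of~\cite{GG3} (Proposition~\ref{prop:hull}).

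\part{Factorizations along a total order}

\section{Total orders on root systems}

\subsection{Coxeter groups}

We refer to~\cite{BB} for the facts recalled here. Let~$(W,S)$ be a Coxeter system with length function~$\ell$, acting on its geometric representation, with simple roots~$\alpha_s$ and root system~$\Phi = \Phi^+ \sqcup \Phi^-$. Each~$s \in S$ negates~$\alpha_s$ and permutes~$\Phi^+ \ssm \{\alpha_s\}$. The \defn{inversion set} of~$w \in W$ is~$\inv(w) := \Phi^+ \cap w\Phi^-$.

A product~$w = xy$ is \defn{reduced} if~$\ell(w) = \ell(x) + \ell(y)$. We then say that~$x$ is a \defn{prefix} and~$y$ a \defn{suffix} of~$w$. The product~$xy$ is reduced if and only if~$\inv(x^{-1}) \cap \inv(y) = \varnothing$, and in this case
\begin{equation}
\label{eq:inv}
\inv(xy) = \inv(x) \sqcup x\inv(y).
\end{equation}
Moreover, $x$ is a prefix of~$w$ if and only if~$\inv(x) \subseteq \inv(w)$.

Intervals always refer to the weak order, while the symbol~$\le$ and the word ``greatest'' refer to the Bruhat order. Prefixes and suffixes of~$w$ are below~$w$ in Bruhat order. We use the lifting property in the following form: if~$s \in S$ and~$sv < v$, then
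\begin{equation}
\label{eq:lifting}
z \le v \iff \min(z,sz) \le sv.
\end{equation}

For~$J \subseteq S$, we denote by~$W_J$ and~$\Phi_J$ the standard parabolic subgroup and its root system. The \defn{restriction}~$w_J$ of~$w$ is the element of~$W_J$ with~$\inv(w_J) = \inv(w) \cap \Phi_J$. An element has \defn{full support} if it belongs to no~$W_J$ with~$J \ne S$.

\subsection{Increasing and decreasing parts}

A subset~$T \subseteq \Phi$ is \defn{closed} if it contains every root which is a non-negative combination of two of its elements. This is the analogue of transitivity. A \defn{total order} is a closed subset~$T$ such that~$\Phi = T \sqcup -T$. If~$T$ is a total order, so are~$-T$ and~$wT$ for all~$w \in W$. In particular, each~$w \in W$ defines a total order~$T_w := w\Phi^+$, and~$\inv(w) = \Phi^+ \ssm T_w$.

As in~\cite{CPP,GP}, we split~$T$ into its \defn{increasing part}~$\Inc{T} := T \cap \Phi^+$ and its \defn{decreasing part}~$\Dec{T} := T \cap \Phi^-$. The set of linear extensions of the increasing part is
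\[
\Lambda(T) := \set{z \in W}{\Inc{T} \subseteq T_z} = \set{z \in W}{\inv(z) \cap T = \varnothing}.
\]
Similarly, $\Lambda(-T) = \set{z \in W}{\inv(z) \subseteq T}$ is the set of linear extensions of the reverse of the decreasing part.

\begin{example}
\label{exm:quotient}
For~$\sigma \in W$ and~$U = [e,\sigma]$, we have~$\Lambda(T_\sigma) = U$. Moreover,
\[
x^{-1} \in \Lambda(-T_\sigma) \iff \inv(x^{-1}) \cap \inv(\sigma) = \varnothing \iff x \in W/U.
\]
When~$W$ is finite, the map~$z \mapsto z\wo$ complements inversion sets and thus sends~$\Lambda(-T_\sigma)$ onto~$[\sigma,\wo]$.
\end{example}

\begin{remark}
The map~$T \mapsto \Phi^+ \ssm T$ identifies total orders with the biclosed sets of positive roots studied by M.~Dyer~\cite{Dyer}. An infinite group has total orders which are not of the form~$T_w$, and all statements of this part apply to them.
\end{remark}

\section{The greatest overlap}

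In this section, we show that any total order~$T$ factorizes every element of~$W$ according to~$\Lambda(-T)$ and~$\Lambda(T)$.

\subsection{Compatible orders}

Two total orders~$T, T'$ are \defn{compatible}, written~$T \sim T'$, if their decreasing parts are disjoint, or equivalently if~$\Phi^+ \subseteq T \cup T'$. This symmetric relation expresses both conditions that we care about:
\begin{equation}
\label{eq:compatible}
z \in \Lambda(T) \iff T_z \sim -T,
\qquad\text{and}\qquad
xy \text{ is reduced} \iff T_{x^{-1}} \sim T_y.
\end{equation}
The following lemma is the only step of the proof of Theorem~\ref{thm:main} where closedness is needed.

\begin{lemma}
\label{lem:reflect}
Let~$T \sim T'$ be two compatible total orders and let~$s \in S$.
\begin{enumerate}[(i)]
\item If~$\alpha_s \in T \cap T'$, then~$T \sim sT'$.
\item If~$\alpha_s \notin T$, then~$sT \sim sT'$.
\end{enumerate}
\end{lemma}

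\begin{proof}
For~(i), suppose that a positive root~$\beta$ lies neither in~$T$ nor in~$sT'$. As~$\beta \ne \alpha_s$, the root~$\gamma := s\beta$ is positive, and~$\gamma \notin T'$. Compatibility gives~$\beta \in T'$ and~$\gamma \in T$. Write~$\beta - \gamma = c\,\alpha_s$. If~$c \ge 0$, then~$\beta = \gamma + c\,\alpha_s$ belongs to~$T$ since~$T$ is closed. If~$c < 0$, then~$\gamma = \beta - c\,\alpha_s$ belongs to~$T'$ since~$T'$ is closed. Both cases are impossible.

For~(ii), we have~$\alpha_s \in sT$ since~$-\alpha_s \in T$, and~$s$ permutes the other positive roots.
\end{proof}

\subsection{Deletion}

We now project any element to~$\Lambda(T)$ by deleting letters. Greedy projections of this kind are classical, see for instance~\cite{BW,He}. We give a proof since~$T$ is arbitrary.

\begin{lemma}
\label{lem:deletion}
For any total order~$T$ and any~$v \in W$, the set~$\set{z \in \Lambda(T)}{z \le v}$ has a greatest element~$\del_T(v)$. If~$v = sv'$ is reduced with~$s \in S$, then
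\[
\del_T(v) =
\begin{cases}
\del_T(v') & \text{if } \alpha_s \in T, \\
s \del_{sT}(v') & \text{if } \alpha_s \notin T.
\end{cases}
\]
\end{lemma}

\begin{proof}
We argue by induction on~$\ell(v)$ for all~$T$ at once, the case~$v = e$ being clear. If~$\alpha_s \in T$, then every~$z \in \Lambda(T)$ satisfies~$sz > z$, so that~$z \le v \iff z \le v'$ by~\eqref{eq:lifting}. This settles the first case.

Assume that~$\alpha_s \notin T$. By~\eqref{eq:inv}, any~$z$ with~$sz > z$ satisfies
\begin{equation}
\label{eq:shift}
sz \in \Lambda(T) \iff z \in \Lambda(sT).
\end{equation}
Let~$y' := \del_{sT}(v')$. Since~$\alpha_s \in sT$, we have~$sy' > y'$. Thus~$sy' \in \Lambda(T)$ by~\eqref{eq:shift}, and~$sy' \le v$ by~\eqref{eq:lifting}.

Consider any~$z \in \Lambda(T)$ with~$z \le v$, and set~$z' := \min(z,sz)$, so that~$z' \le v'$. We claim that~$z' \in \Lambda(sT)$. If~$z' = sz$, this is~\eqref{eq:shift}. If~$z' = z$, then~$T_z \sim -T$ and~$\alpha_s$ belongs to both~$T_z$ and~$-T$. Lemma~\ref{lem:reflect}\,(i) gives~$T_z \sim -sT$, which is our claim by~\eqref{eq:compatible}. It follows that~$z' \le y'$, and therefore~$z \le sy'$ by~\eqref{eq:lifting}.
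\end{proof}

We call~$\del_T$ the \defn{$T$-deletion}. It scans a reduced word of~$v$ from left to right, and keeps a letter whenever the letters kept still form a reduced word of an element of~$\Lambda(T)$.

\subsection{Overlaps}

We describe approximate solutions by a condition on two total orders, whose roles will be exchanged at each step.

\begin{definition}
An element~$v \in W$ is \defn{admissible} for a pair~$(T,T')$ of total orders if~$v^{-1} \in \Lambda(T')$ and~$T \sim vT'$.
\end{definition}

\begin{example}
\label{exm:admissible}
Let~$T' = T_{w^{-1}}$. Then~$v^{-1} \in \Lambda(T')$ means that~$v$ is a suffix of~$w$. Writing~$w = xv$, we have~$vT' = T_{x^{-1}}$. By~\eqref{eq:compatible}, the admissible elements for~$(T,T')$ are thus the suffixes~$v$ of~$w = xv$ such that~$x^{-1} \in \Lambda(-T)$. In particular, $w$ itself is admissible.
\end{example}

An admissible element need not belong to~$\Lambda(T)$. The next statement shows that the deletion corrects this defect without losing compatibility.

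\begin{proposition}
\label{prop:exchange}
If~$v$ is admissible for~$(T,T')$, then~$\del_T(v)^{-1}$ is admissible for~$(T',T)$.
\end{proposition}

\begin{proof}
Let~$y := \del_T(v)$. As~$y \in \Lambda(T)$, we only have to show that~$T' \sim y^{-1}T$. We use induction on~$\ell(v)$, the case~$v = e$ being the assumption~$T \sim T'$.

Write~$v = sv'$ reduced. By~\eqref{eq:inv}, we have~$\inv(v^{-1}) = \inv(v'^{-1}) \sqcup \{v'^{-1}\alpha_s\}$, and this set avoids~$T'$. Hence~$v'^{-1} \in \Lambda(T')$. Moreover, $v^{-1}\alpha_s = -v'^{-1}\alpha_s$ belongs to~$T'$, so that~$\alpha_s \in vT'$. We apply Lemma~\ref{lem:reflect} to the pair~$T \sim vT'$, and distinguish two cases:
\begin{enumerate}[(i)]
\item If~$\alpha_s \in T$, we get~$T \sim v'T'$. Thus~$v'$ is admissible for~$(T,T')$. Since~$y = \del_T(v')$, the induction hypothesis gives~$T' \sim y^{-1}T$.
\item If~$\alpha_s \notin T$, we get~$sT \sim v'T'$. Thus~$v'$ is admissible for~$(sT,T')$. Since~$y = s\del_{sT}(v')$, the induction hypothesis gives~$T' \sim \del_{sT}(v')^{-1} sT = y^{-1}T$. \qedhere
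\end{enumerate}
\end{proof}

An \defn{overlap} of~$w$ with~$T$ is a suffix of~$w$ that belongs to~$\Lambda(T)$. By Example~\ref{exm:quotient}, Theorem~\ref{thm:main} is the case~$T = T_\sigma$ of the following statement.

\begin{theorem}
\label{thm:overlap}
For any total order~$T$ and any~$w \in W$, there is a greatest overlap~$y$ of~$w$ with~$T$, and the element~$x := wy^{-1}$ satisfies~$x^{-1} \in \Lambda(-T)$.
\end{theorem}

\begin{proof}
Let~$T' := T_{w^{-1}}$. Starting from~$v_0 := w$, define
\[
y_i := \del_T(v_i)
\qquad\text{and}\qquad
v_{i+1} := \del_{T'}(y_i^{-1})^{-1}.
\]
Thus~$y_i$ is the greatest element of~$\Lambda(T)$ below~$v_i$, and~$v_{i+1}$ is the greatest suffix of~$w$ below~$y_i$. By Example~\ref{exm:admissible} and two applications of Proposition~\ref{prop:exchange} at each step, all~$v_i$ are admissible for~$(T,T')$.

The sequence~$v_0 \ge y_0 \ge v_1 \ge y_1 \ge \cdots$ is eventually constant. Its limit~$y$ is admissible and belongs to~$\Lambda(T)$. It is therefore an overlap, and~$x^{-1} \in \Lambda(-T)$ by Example~\ref{exm:admissible}. Finally, any overlap is below~$v_0$, hence by induction below all~$y_i$ and all~$v_i$, hence below~$y$.
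\end{proof}

\begin{example}
In~$\fS_4$, take~$\sigma = s_1s_3s_2$ and~$w = s_1s_2s_3$. The prefixes of~$\sigma$ are~$e$, $s_1$, $s_3$, $s_1s_3$ and~$\sigma$. For~$T = T_\sigma$, we get~$y_0 = s_1s_3$ and~$v_1 = y_1 = s_3$. Thus~$x = s_1s_2$, and~$x\sigma$ is indeed reduced.
\end{example}

Since the factorization of Theorem~\ref{thm:overlap} is reduced, we also obtain a graded inequality.

\begin{corollary}
\label{coro:graded}
Assume that~$S$ is finite. For any total order~$T$, we have coefficientwise
\[
\sum_{x \in \Lambda(-T)} q^{\ell(x)} \cdot \sum_{y \in \Lambda(T)} q^{\ell(y)} \; \ge \; \sum_{w \in W} q^{\ell(w)}.
\]
\end{corollary}

For~$W$ finite, $T = T_\sigma$ and~$q = 1$, this is the inequality of Theorem~\ref{thm:finite}.

\part{Equality cases and related conjectures}

We now ask when the factorization of Theorem~\ref{thm:main} is unique, and how far the inequality can be generalized. The group~$W$ is finite in Sections~\ref{sec:equality} and~\ref{sec:splittings}. Three claims on signed permutations are proved in Appendix~\ref{sec:claims}.

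We write~$\bar w := \wo w \wo$. This automorphism permutes~$S$. A pair~$(\pi,\sigma)$ is \defn{complementary} if~$\pi\sigma = \wo$. In this case, $(\sigma,\bar\pi)$ is complementary too, and~$\inv(\pi^{-1}) = \Phi^+ \ssm \inv(\sigma)$. Consequently, $x$ is a suffix of~$\pi$ if and only if~$x\sigma$ is reduced, and~$y$ is a prefix of~$\sigma$ if and only if~$\pi y$ is reduced. For~$U = [e,\sigma]$, the quotient~$W/U$ is thus the set of suffixes of~$\pi$.

\section{The equality case}
\label{sec:equality}

\subsection{Borders}

A \defn{border} of~$w$ is an element which is both a prefix and a suffix of~$w$. The deletion transports borders from one element of a complementary pair to the other.

\begin{lemma}
\label{lem:border}
Let~$(\pi,\sigma)$ be complementary, and write~$\pi = au$ where~$a$ is a border of~$\pi$. Set~$y := \del_{T_\sigma}(u)$ and~$v := y^{-1}\sigma$. Then~$v$ is a border of~$\sigma$. Moreover, if~$u$ and~$\sigma$ have full support, then so does~$v^{-1}\sigma$.
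\end{lemma}

\begin{proof}
Since~$a$ is a suffix of~$\pi$, the product~$a\sigma$ is reduced. By Example~\ref{exm:admissible}, $u$ is thus admissible for~$(T_\sigma, T_{\pi^{-1}})$. Proposition~\ref{prop:exchange} gives~$T_{\pi^{-1}} \sim y^{-1}T_\sigma = T_v$. Hence~$\pi v$ is reduced and~$v$ is a prefix of~$\sigma$. It is also a suffix, because~$y$ is a prefix.

Assume now that~$u$ and~$\sigma$ have full support, while~$v^{-1}\sigma \in W_{S \ssm \{r\}}$ for some~$r \in S$. We normalize the roots to have norm~$1$. Let~$\omega$ be the fundamental weight of~$r$, and let~$\mu := \sigma\omega$. Then~$\mu = v\omega = y^{-1}\mu$, and~$\langle \mu, \beta \rangle \le 0$ for all~$\beta \in \inv(\sigma)$.

Choose a reduced word~$y = s_1 \cdots s_k$ and set~$\mu_i := s_i \cdots s_1 \mu$. We have~$\mu_i - \mu_{i-1} = c_i \alpha_{s_i}$, where
\[
c_i = -2 \langle \mu, \, s_1 \cdots s_{i-1} \alpha_{s_i} \rangle \ge 0
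\]
since~$s_1 \cdots s_{i-1} \alpha_{s_i} \in \inv(y) \subseteq \inv(\sigma)$. As~$\mu_k = \mu_0$, all~$c_i$ vanish. Therefore, every letter of~$y$ fixes~$\mu$.

On the other hand, $\mu \ne \omega$ since~$\sigma$ has full support. So~$\mu$ is not dominant, and~$\langle \mu, \alpha_s \rangle < 0$ for some~$s \in S$. Then~$\alpha_s \in \inv(\sigma)$, so that~$s \in \Lambda(T_\sigma)$. As~$u$ has full support, we have~$s \le u$ and thus~$s \le y$. Hence~$s$ is a letter of~$y$ which does not fix~$\mu$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:cycle}
If~$(\pi,\sigma)$ is complementary and both~$\pi$ and~$\sigma$ have full support, then there are reduced factorizations
\begin{equation}
\label{eq:cycle}
\pi = au = \bar b a
\qquad\text{and}\qquad
\sigma = uv = vb
\end{equation}
in which~$u$ and~$b$ have full support.
\end{proposition}

\begin{proof}
Among the borders~$a$ of~$\pi$ such that~$u := a^{-1}\pi$ has full support, choose one with~$\ell(u)$ minimal (the border~$e$ qualifies). Lemma~\ref{lem:border} provides reduced factorizations~$\sigma = yv = vb$, where~$y \le u$ and~$b$ has full support.

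Applied to the pair~$(\sigma,\bar\pi)$ and to~$\sigma = vb$, the same lemma provides a border~$a'$ of~$\bar\pi$ such that~$a'^{-1}\bar\pi$ has full support and length at most~$\ell(b)$. Conjugating by~$\wo$ and using the minimality of~$\ell(u)$, we obtain~$\ell(u) \le \ell(b) = \ell(y)$. Hence~$y = u$.

Finally, $\wo = auvb$ implies~$\wo = \bar b a u v = \bar b a \sigma$. Thus~$\pi = \bar b a$, and this product is reduced since~$\ell(b) = \ell(u)$.
\end{proof}

\subsection{Separable elements}
\label{subsec:separable}

A generator~$s \in S$ is a \defn{pivot} of~$\sigma$ if the roots of~$\Phi^+ \ssm \Phi_{S \ssm \{s\}}$ are either all inversions or all non-inversions of~$\sigma$. For a complementary pair~$(\pi,\sigma)$, this means that~$\pi$ or~$\sigma$ belongs to~$W_{S \ssm \{s\}}$.

The element~$\sigma$ is \defn{separable} if~$S = \varnothing$, or if it has a pivot~$s$ such that~$\sigma_{S \ssm \{s\}}$ is separable in~$W_{S \ssm \{s\}}$. This is the notion introduced for Weyl groups in~\cite{GG1}, where irreducible components are treated one at a time. In type~$A$, it gives the permutations avoiding the patterns~$2413$ and~$3142$. The following statement completes the proof of Theorem~\ref{thm:finite}.

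\begin{proposition}
\label{prop:separable}
Let~$(\pi,\sigma)$ be complementary and~$U = [e,\sigma]$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\sigma$ is separable,
\item $|W/U| \cdot |U| = |W|$,
\item the multiplication~$W/U \times U \to W$ is bijective,
\item $e$ is the only element which is both a suffix of~$\pi$ and a prefix of~$\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i)~$\Rightarrow$~(ii), we recall the counting argument of~\cite{Wei,GG1} and show that~$|\Lambda(-T_\sigma)| \cdot |\Lambda(T_\sigma)| = |W|$ by induction on~$|S|$. Both this product and separability are invariant under~$\sigma \mapsto \sigma\wo$. We can thus assume that~$\sigma$ is a separable element of a maximal parabolic subgroup~$W_J$. The set~$\Lambda(T_\sigma)$ is the same in~$W$ and in~$W_J$. An element~$z$ belongs to~$\Lambda(-T_\sigma)$ if and only if~$z_J$ does, and all fibers of~$z \mapsto z_J$ have size~$|W|/|W_J|$. The formula for~$W$ thus follows from the formula for~$W_J$.

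Theorem~\ref{thm:main} gives (ii)~$\Rightarrow$~(iii). Writing~$z = ze = ez$ gives (iii)~$\Rightarrow$~(iv).

Assume~(iv) and~$S \ne \varnothing$. By Proposition~\ref{prop:cycle}, $\pi$ and~$\sigma$ cannot both have full support, so~$\sigma$ has a pivot~$s$. Condition~(iv) says that no~$z \ne e$ satisfies~$\inv(z) \subseteq \inv(\sigma)$ and~$\inv(z^{-1}) \cap \inv(\sigma) = \varnothing$. It is therefore inherited by~$\sigma_{S \ssm \{s\}}$, which is separable by induction on~$|S|$. This proves~(i).
\end{proof}

\begin{example}
For~$\sigma = s_1s_3s_2$ in~$\fS_4$, we have~$\pi = \sigma$ and~$|W/U| \cdot |U| = 25$. The only element with two factorizations is~$\sigma$.
\end{example}

\section{Splittings}
\label{sec:splittings}

A \defn{splitting} of~$W$ is a pair~$(X,Y)$ of subsets such that the multiplication~$X \times Y \to W$ is bijective and all its products are reduced. Write~$\wo = \pi\sigma$ with~$\pi \in X$ and~$\sigma \in Y$. We call~$(\pi,\sigma)$ the \defn{top pair} of the splitting. The elements of~$X$ are suffixes of~$\pi$ and those of~$Y$ are prefixes of~$\sigma$.

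We say that the splitting is \defn{separable} if~$\sigma$ is. In this case, Proposition~\ref{prop:separable} forces~$Y = [e,\sigma]$ and~$X = W/Y$. It is proved in~\cite{GG2} that all splittings of~$\fS_n$ are separable, and conjectured that this holds in all finite Weyl groups.

\begin{example}
The statement fails for general finite Coxeter groups. In the dihedral group of order~$16$ generated by~$s$ and~$t$, the sets~$X = \{e, s, ts, sts\}$ and~$Y = \{e, t, tsts, tstst\}$ form a splitting, although~$Y$ is not an interval.
\end{example}

\subsection{Minimal splittings}

We first build new splittings from a given one.

\begin{lemma}
\label{lem:operations}
Let~$(X,Y)$ be a splitting of~$W$ with top pair~$(\pi,\sigma)$.
\begin{enumerate}[(i)]
\item For~$J \subseteq S$, the pair~$(X \cap W_J, Y \cap W_J)$ is a splitting of~$W_J$, whose top pair ends with~$\sigma_J$.
\item The pair~$(Y^{-1},X^{-1})$ is a splitting with top pair~$(\sigma^{-1},\pi^{-1})$.
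\item The sets~$X^* := \set{\overline{y^{-1}\sigma}}{y \in Y}$ and~$Y^* := \set{\pi x^{-1}}{x \in X}$ form a splitting with top pair~$(\bar\sigma,\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both factors of a reduced factorization of an element of~$W_J$ belong to~$W_J$, so~(i) defines a splitting. Its top pair~$(x,y)$ satisfies~$\Phi_J \cap \Phi^+ = \inv(x^{-1}) \sqcup \inv(y)$, where~$\inv(y)$ is contained in~$\inv(\sigma)$ and~$\inv(x^{-1})$ avoids it. Hence~$y = \sigma_J$. Point~(ii) is clear.

For~(iii), let~$w = xy$ with~$x \in X$ and~$y \in Y$, and set~$a := \pi x^{-1}$ and~$b := y^{-1}\sigma$. Then~$\wo = awb$ is reduced, so that~$\wo w^{-1} = \bar b a$ is reduced. As~$w$ runs over~$W$, so does~$\wo w^{-1}$. The top pair comes from~$w = e$.
\end{proof}

\begin{proposition}
\label{prop:minimal}
Assume that~$W$ has a non-separable splitting, while its proper standard parabolic subgroups have none. Then~$W$ is irreducible, and there is a complementary pair~$(\pi,\sigma)$ such that
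\begin{itemize}
\item the restrictions~$\sigma_J$ and~$(\sigma^{-1})_J$ are separable for all~$J \ne S$,
\item there are reduced factorizations~\eqref{eq:cycle} in which~$u$, $v$ and~$b$ all have full support.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:operations}\,(i), the top pair~$(\pi,\sigma)$ of any splitting of~$W$ has~$\sigma_J$ separable for all~$J \ne S$. Applying~(ii) and then~(iii) gives a splitting with top pair~$(\bar\pi^{-1},\sigma^{-1})$, so the same holds for~$\sigma^{-1}$. The first condition is thus satisfied by every top pair.

Consider a non-separable splitting~$(X,Y)$ with top pair~$(\pi,\sigma)$. Then~$\sigma$ has no pivot, so that~$\pi$ and~$\sigma$ have full support. Moreover, $W$ is irreducible, since a pivot of the restriction of~$\sigma$ to a component would be a pivot of~$\sigma$. Take the factorizations~\eqref{eq:cycle} of Proposition~\ref{prop:cycle}.

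For~$J \ne S$, we have~$Y \cap W_J = [e,\sigma_J]$. Hence~$Y$ contains all prefixes of~$\sigma$ without full support, and likewise~$Y^*$ contains all prefixes of~$\pi$ without full support. If neither~$a$ nor~$v$ had full support, we would get~$v \in Y$ and~$a \in Y^*$, and thus~$u \in X$. The element~$\sigma = uv = e\sigma$ would then have two factorizations.

If~$v$ has full support, we are done. If~$a$ has full support, we use the top pair~$(\bar\sigma,\pi)$ of~$(X^*,Y^*)$, for which~\eqref{eq:cycle} holds with~$(\bar v, \bar b, a, u)$ in place of~$(a,u,v,b)$.
\end{proof}

\subsection{Type~$D$}
\label{subsec:typeD}

For~$n \ge 4$, we see the group of type~$D_n$ as the group of permutations~$z$ of~$\{\pm 1, \dots, \pm n\}$ such that~$z(-i) = -z(i)$ and whose \defn{window}~$z(1), \dots, z(n)$ has an even number of negative entries. It acts on~$\R^n$ by~$ze_i = e_{z(i)}$, where~$e_{-i} := -e_i$. The roots are the vectors~$e_c - e_d$ for~$c \ne \pm d$, and they are positive when~$c > d$. The generators~$s_0$ and~$s_i$, for~$1 \le i < n$, have simple roots~$e_1 + e_2$ and~$e_{i+1} - e_i$. Define
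\[
A_0 := \{1, 2, \dots, n-1\},
\quad
A_1 := \{-1, 2, \dots, n-1\},
\quad\text{and}\quad
A_k := \{k+1, \dots, n-1\} \text{ for } 2 \le k \le n-2.
\]
The subgroup~$W_{S \ssm \{s_k\}}$ is the stabilizer of~$A_k \cup \{n\}$, and~$W_{S \ssm \{s_{n-1}\}}$ is the stabilizer of~$n$.

Let~$J := S \ssm \{s_{n-1}\}$. For~$0 \le k \le n-2$, an element~$z$ is \defn{$k$-thin} if it has no inversion in~$\Phi_J \ssm \Phi_{J \ssm \{s_k\}}$. Explicitly, this means that
\begin{equation}
\label{eq:thin}
z^{-1}(c) > z^{-1}(d)
\quad\text{for all } c \in A_k \text{ and } d \notin A_k \text{ with } |d| < n \text{ and } d \ne -c.
\end{equation}
We call~$z$ \defn{thin} if it is $k$-thin for some~$k$. Prefixes of $k$-thin elements are $k$-thin. The diagram automorphism exchanging~$s_0$ and~$s_1$ is the conjugation by the sign change of~$1$. It exchanges $0$-thin and $1$-thin elements, and~$z \mapsto \bar z$ is either this automorphism or the identity.

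\begin{theorem}
\label{thm:typeD}
Every splitting of a Coxeter group~$W$ of type~$D_n$ is of the form~$(W/U,U)$, where~$U = [e,\sigma]$ for a separable element~$\sigma$.
\end{theorem}

\begin{proof}
Otherwise, choose a minimal standard parabolic subgroup admitting a non-separable splitting. It is irreducible by Proposition~\ref{prop:minimal}, and it is not of type~$A$ by the theorem of~\cite{GG2} quoted above. We can thus assume that~$W$ itself is minimal and that~$n \ge 4$. Let~$\pi, \sigma, a, u, v, b$ be given by Proposition~\ref{prop:minimal}. We need the following description of thin elements.

\begin{claim}
\label{claim:thin}
Let~$z$ be $k$-thin with full support.
\begin{enumerate}[(i)]
\item If~$z(n) \ne -n$, then~$z(n) \in A_k$.
\item If~$k \ge 2$, then~$z^{-1}(A_k) \subseteq A_k \cup \{n\}$ and~$z^{-1}(n) \notin A_k \cup \{n\}$.
\item If~$k = 0$, then the window of~$z$ has exactly two negative entries. One is~$-n$, and the other precedes all entries except possibly~$-n$.
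\item If~$k \le 1$, then~$z^{-1}(n) \le 1$.
\end{enumerate}
\end{claim}

\noindent
It leads to two incompatible conclusions.

\begin{claim}
\label{claim:sigma}
Neither~$\sigma$ nor~$\sigma^{-1}$ is thin.
\end{claim}

\begin{claim}
\label{claim:pi}
The elements~$\pi$ and~$\pi^{-1}$ are not both thin.
\end{claim}

\noindent
Indeed, since~$\sigma_J$ has a pivot, either~$\sigma$ or~$\sigma\wo = \pi^{-1}$ is thin. Since~$(\sigma^{-1})_J$ has a pivot, either~$\sigma^{-1}$ or~$\sigma^{-1}\wo = \bar\pi$ is thin. By Claim~\ref{claim:sigma}, both~$\pi^{-1}$ and~$\pi$ are thin, which contradicts Claim~\ref{claim:pi}.
\end{proof}

\begin{remark}
Together with~\cite{GG2,LY}, this classifies the splittings of all Weyl groups of classical type. For the exceptional types, Proposition~\ref{prop:separable} only covers the splittings of the form~$(W/U,U)$ with~$U = [e,\sigma]$.
\end{remark}

\section{Convex hulls}

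For~$x,y \in W$, let~$\Conv(x,y)$ be the set of elements that no reflection wall separates from both~$x$ and~$y$. It is conjectured in~\cite{GG3} that the \defn{hull inequality}
\[
|\Conv(x,y)| \cdot |\Conv(y,z)| \ge |\Conv(x,z)|
\]
holds in all Coxeter groups, even in a stronger form. It is proved there in types~$A$ and~$B$ and for right-angled groups. Theorem~\ref{thm:finite} gives the case~$(x,y,z) = (e,\sigma,\wo)$ for all finite groups, and we leave the other triples in finite groups open. In contrast to Theorem~\ref{thm:main}, this inequality does not extend to all infinite groups.

\begin{proposition}
\label{prop:hull}
The hull inequality fails in the affine group of type~$\widetilde A_3$.
\end{proposition}

\begin{proof}
Identify the elements of the group with the alcoves cut out in~$\R^4 / \R(1,1,1,1)$ by the walls~$x_i - x_j \in \mathbb{Z}$. Integer translations permute the walls and the alcoves. Let~$A$ be the alcove where~$0 < x_i - x_j < 1$ for all~$i < j$. For an integer~$k \ge 1$, set~$\lambda := (2k,2k,0,0)$ and~$\mu := (k,0,k,0)$.

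In the coordinates~$(x_1-x_2, \, x_2-x_3, \, x_3-x_4)$, each alcove has volume~$1/6$. The alcoves of~$\Conv(A,A+\lambda)$ lie in the box
\[
0 < x_1 - x_2 < 1, \qquad 0 < x_3 - x_4 < 1, \qquad 0 < x_2 - x_3 < 2k+1,
\]
so there are at most~$6(2k+1)$ of them. The set~$\Conv(A+\lambda, A+\lambda+\mu)$ is a translate of~$\Conv(A,A+\mu)$, whose alcoves lie in the box
\[
0 < x_1 - x_3 < 1, \qquad 0 < x_2 - x_4 < 1, \qquad -k < x_2 - x_3 < 1.
\]
These three coordinates differ from the previous ones by a unimodular change, so this set has at most~$6(k+1)$ alcoves.

However, $\lambda + \mu = (3k,2k,k,0)$. Hence~$\Conv(A,A+\lambda+\mu)$ contains~$A+\nu$ for all integer vectors~$\nu$ with~$0 \le \nu_i - \nu_{i+1} \le k$ for~$i = 1,2,3$. This gives~$(k+1)^3$ alcoves, which exceeds~$36(2k+1)(k+1)$ for~$k \ge 71$.
\end{proof}

\appendix

\section{Claims on signed permutations}
\label{sec:claims}

We keep the notation of Section~\ref{subsec:typeD} and of the proof of Theorem~\ref{thm:typeD}.

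\begin{proof}[Proof of Claim~\ref{claim:thin}]
For~(i), we have~$z(n) \ne n$ since~$z$ has full support. Suppose that~$d := z(n)$ satisfies~$|d| < n$ and~$d \notin A_k$. As~$z^{-1}(d) = n$, condition~\eqref{eq:thin} forces~$A_k = \{-d\}$, so that~$k = n-2 \ge 2$. But then~$z^{-1}(-d) = -n < z^{-1}(1)$ contradicts~\eqref{eq:thin}.

For~(ii), any~$c \in A_k$ satisfies~$z^{-1}(c) > z^{-1}(\pm 1)$, and thus appears in the window. By~\eqref{eq:thin}, the elements of~$A_k$ come after all other entries except possibly~$\pm n$. They thus occupy positions in~$A_k \cup \{n\}$. As~$z$ does not stabilize this set, it does not contain~$z^{-1}(n)$.

For~(iii), condition~\eqref{eq:thin} reads~$z^{-1}(c) + z^{-1}(c') > 0$ for distinct~$c, c' \in A_0$. So the window has at most one negative entry other than~$-n$, and such an entry precedes all entries except possibly~$-n$. The number of negative entries is even, and it is non-zero since~$z$ does not stabilize~$A_0 \cup \{n\}$.

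Point~(iv) follows from~(iii), after applying the diagram automorphism if~$k = 1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:sigma}]
Assume that~$\sigma$ is $k$-thin. Its prefixes~$u$ and~$v$ are then $k$-thin as well. If~$u(n) = -n$, then~$\inv(u^{-1})$ contains~$\Phi^+ \ssm \Phi_J$. Since~$uv$ is reduced, this gives~$v \in W_J$, whereas~$v$ has full support. By Claim~\ref{claim:thin}\,(i), we thus have~$c := u(n) \in A_k$. If~$k \ge 2$, the equality~$\sigma^{-1}(c) = v^{-1}(n)$ contradicts Claim~\ref{claim:thin}\,(ii) applied to~$\sigma$ and to~$v$.

Up to the diagram automorphism, we can therefore assume that~$k = 0$. We apply Claim~\ref{claim:thin}\,(iii) to each of~$u$, $v$ and~$\sigma = uv$.
\begin{itemize}
\item The negative entries of~$u$ are~$-n$ and some~$-d = u(i)$, with~$d \ne c$ and~$i \in \{1,2\}$.
\item Since~$-n$ is an entry of~$v$, the negative entries of~$\sigma$ are~$-n$ and~$u(-n) = -c$. In particular, $d$ is an entry of~$\sigma$, say~$d = \sigma(j)$. We have~$j \ne 1$ since~$\sigma(1) < 0$.
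\item Since~$v(j) = -i$, we obtain~$j = 2$ and~$v(1) = -n$. Thus~$\sigma(1) = -c$ and~$\sigma(2) = d$.
\end{itemize}
If~$i = 1$, the window of~$v$ starts with~$-n, -1$ and continues with positive entries. Then~$v$ stabilizes~$A_1 \cup \{n\}$, which is excluded. Hence~$i = 2$ and~$u(1) = -n$.

It follows that~$u(e_1 + e_n) = e_c - e_n$ is negative, so that~$e_1 + e_n \in \inv(u^{-1})$. As~$u$ is a suffix of~$\pi$, this root is not an inversion of~$\sigma$, which means that~$\sigma^{-1}(1) + \sigma^{-1}(n) > 0$. In other words, $1$ appears after~$-n$ in the window of~$\sigma$. This window thus contains the subword~$-c, \, d, \, -n, \, 1$, which is a pattern~$2413$. The inversions of the restriction of~$\sigma^{-1}$ to~$S \ssm \{s_0\}$ are the pairs of positions where the window of~$\sigma$ decreases. This restriction is therefore not separable, a contradiction.

The same argument applies to~$\sigma^{-1} = b^{-1}v^{-1} = v^{-1}u^{-1}$. Indeed, $b^{-1}$ and~$v^{-1}$ are prefixes of~$\sigma^{-1}$ with full support, the product~$b^{-1}\sigma^{-1}$ is reduced because~$b$ is a prefix of~$\bar\pi$, and the proper restrictions of~$\sigma$ are separable.
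\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:pi}]
Assume that~$\pi$ is $k$-thin and that~$\pi^{-1}$ is $k'$-thin. As~$\wo(n) = -n$, we have~$\sigma(n) = -\pi^{-1}(n)$. Since~$\sigma$ has full support, this shows that~$\pi(n) \ne -n$. By Claim~\ref{claim:thin}\,(i), we get~$\pi(n) \in A_k$ and~$\pi^{-1}(n) \in A_{k'}$.

If~$2 \le k \le k'$, then~$\pi^{-1}(n) \in A_k$ contradicts Claim~\ref{claim:thin}\,(ii). The case~$2 \le k' \le k$ is symmetric. If~$k' \le 1$ and~$k \ge 2$, then~$\pi(n) \in A_k$ contradicts Claim~\ref{claim:thin}\,(iv) applied to~$\pi^{-1}$. Therefore~$k \le 1$, and we can assume that~$k = 0$ up to the diagram automorphism.

By Claim~\ref{claim:thin}\,(iii), $\pi^{-1}(n)$ is negative. Since it belongs to~$A_{k'}$, we obtain~$k' = 1$ and~$\pi^{-1}(n) = -1$. Thus~$\sigma(n) = 1$.

Now~$u^{-1}$ is a prefix of~$\pi^{-1}$, so it is $1$-thin, and Claim~\ref{claim:thin}\,(iv) gives~$u(n) \le 1$. On the other hand, $u$ is a prefix of~$\sigma$ and~$e_n$ is dominant. Hence~$ue_n - \sigma e_n = e_{u(n)} - e_1$ is a non-negative combination of simple roots, which forces~$u(n) \ge 1$. We conclude that~$u(n) = 1 = \sigma(n)$. Then~$v = u^{-1}\sigma$ fixes~$n$, although it has full support.
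\end{proof}

\end{document}
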